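\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}

\title{\bf Moment solutions of a self-convolutive recurrence\\ with a quadratic coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the linear coefficient in the recurrence of Martin and Kearney is replaced by a quadratic one, the Riccati equation behind their solution becomes a nonlinear equation of second order. Under sign conditions on the parameters, we give a necessary and sufficient condition for the $n$th term to be the $(n-1)$th moment of a positive measure, and obtain the density from the decaying solution of that equation. In particular, the asymptotic series of the tritronqu\'ee solution of the first Painlev\'e equation is a Stieltjes series, whose continued fraction converges to that solution. For a coefficient of higher degree with negative zeros, the moment property survives when the convolution term is weak. From degree four onwards it always fails when that term is strong.
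\end{abstract}

\section{Introduction}

This paper concerns the sequence $S(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(u_n)_{n=1}^\infty$ generated by
\begin{equation}
u_n=\big(\alpha_0(n-1)^2+\alpha_1n+\alpha_2\big)u_{n-1}+\alpha_3\sum_{j=1}^{n-1}u_ju_{n-j},\qquad u_1=1,
\label{eq:rec}
\end{equation}
with real parameters, and asks when it has a solution of the form
\begin{equation}
u_n=\int_{[0,\infty)}x^{n-1}\,M(dx)
\label{eq:mom}
\end{equation}
with $M$ a positive measure. When it does, we call $(u_n)$ a \emph{moment sequence}.

The case $\alpha_0=0$ was solved by Martin and Kearney \cite{MK10}. Its generating function obeys a Riccati equation, which is linearised by the confluent hypergeometric function $U$. Their main theorem writes $u_n$ as a Mellin transform, plus terms coming from the origin and from the zeros of $U$. They obtained further representations by contour integration in \cite{MK15}, and the measures for $\alpha_0=0$ have since appeared in the theory of $\beta$-Laguerre ensembles \cite{Trinh}. In \cite{MK10} they suggested extending the theory to more general recurrences, and named the Painlev\'e transcendents as candidates.

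For $\alpha_0>0$ no linearisation is available. Even so, the question has a simple answer. Suppose that $\alpha_1\ge0$, and that either $\alpha_3\ge0$ or $\alpha_1+\alpha_2\le0$. We prove that $(u_n)$ is a moment sequence exactly when $u_2=0$, or $u_2>0$ and
\begin{equation}
(2\alpha_0+\alpha_1)^2\ \ge\ 4\alpha_0\,|\alpha_0+2\alpha_1+\alpha_2| .
\label{eq:crit}
\end{equation}
In the latter case $M$ has a positive analytic density, apart from an explicit atom at the origin, and there are no contributions from other singularities (Theorems \ref{thm:crit} and \ref{thm:sol}).

The leading example is
\[
S(50,0,-2,1)=(1,\ 49,\ 9800,\ 4412401,\ \ldots).
\]
This sequence occurs in the moments of the Wiener index of a random tree \cite{Janson} and in the enumeration of maps by genus \cite{GLM}. It also gives the asymptotic expansion of the tritronqu\'ee solution $y(\zeta)$ of the first Painlev\'e equation $y''+6y^2=\zeta$. We show that
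\begin{equation}
u_n=-\frac1{2\pi}\int_0^\infty x^{n-1}\,\Imag\frac{y(\zeta)}{\sqrt{\zeta/6}}\,dx,
\qquad \zeta=e^{2\pi\I/5}\Big(\frac{x}{16\sqrt6}\Big)^{2/5},
\label{eq:PI}
\end{equation}
and that the imaginary part is negative along the whole ray. The growth of these coefficients is well understood \cite{Kapaev,BOGRW}, and their Borel transform has been studied by Pad\'e methods \cite{CD}. We know of no earlier proof that they form a moment sequence. The closest positivity result known to us is that of Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS}, who treated a recurrence connected with a first-order equation by complex analysis. It follows as well from Lemma \ref{lem:pos} below.

One may then ask whether the degree matters at all. Does every coefficient with real negative zeros and positive leading term give a moment sequence for every $\alpha_3\ge0$? We prove that it does when $|\alpha_3|$ is small, but that in degree four or more it never does when $\alpha_3$ is large (Theorems \ref{thm:weak} and \ref{thm:strong}). We have not settled the question in degree three.

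Section \ref{sec:methods} develops the method, Section \ref{sec:special} applies it to examples, and Section \ref{sec:higher} deals with higher degrees. We write
\[
m_k=u_{k+1},\qquad p(k)=\alpha_0k^2+\alpha_1k+\alpha_1+\alpha_2,\qquad q=\alpha_3,
\]
so that (\ref{eq:rec}) reads
\begin{equation}
m_k=p(k)\,m_{k-1}+q\sum_{i+j=k-1}m_im_j,\qquad m_0=1,
\label{eq:m}
\end{equation}
and (\ref{eq:crit}) reads $p'(1)^2\ge4\alpha_0|p(1)|$. The $k$th moment of a measure or density $\nu$ is denoted by $\nu_k$. The divided difference $(f(x)-f(y))/(x-y)$ is denoted by $f[x,y]$, with $f[x,x]=f'(x)$. The cut plane is $\mathbb{C}\setminus(-\infty,0]$.

\section{Methods}\label{sec:methods}

\subsection{Connection with continued fractions, and positivity}\label{sec:cf}

In \cite{MK10} the generating function is found first and the measure is read off from it. Here we go the other way, and begin by proving that the measure exists. We need the following classical facts \cite{Stieltjes,Wall}.

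Suppose that $a_1,\dots,a_{N-1}>0$ have been found such that the Taylor coefficients of
\[
\cfrac{1}{1-\cfrac{a_1t}{1-\cfrac{\ddots}{1-a_{N-1}t}}}
\]
begin with $m_0,\dots,m_{N-1}$. This fraction equals $\int(1-xt)^{-1}\nu(dx)$ for a probability measure $\nu$, which we call the \emph{$N$th quadrature}. It has $n=\lfloor N/2\rfloor$ positive atoms $x_1<\dots<x_n$, with weights $w_1,\dots,w_n$, and it has an atom of weight $w_0$ at the origin exactly when $N$ is odd. The next coefficient is determined by
\begin{equation}
a_1a_2\cdots a_N=m_N-\nu_N .
\label{eq:aN}
\end{equation}
All the $a_N$ are positive if and only if the $m_k$ are the moments of a measure $M$ on $[0,\infty)$ with infinite support. If moreover $M$ is unique, then
\begin{equation}
\int\frac{M(dx)}{z+x}=\cfrac{1}{z+\cfrac{a_1}{1+\cfrac{a_2}{z+\cfrac{a_3}{1+\cdots}}}}
\label{eq:cf}
\end{equation}
locally uniformly in the cut plane, and for $z>0$ the convergents lie alternately above and below the limit.

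The right-hand side of (\ref{eq:m}) involves only earlier terms, so we may compute $m_N$ from the $N$th quadrature. We then test the recurrence on a function with double zeros at the atoms. Such test functions are the device of Chebyshev and Markov \cite{KS}; their advantage here is that they remove almost all of the nonlinear term. It costs nothing to let the weight of the convolution grow linearly.

\begin{lem}\label{lem:pos}
Let $\alpha_0,\beta\ge0$, and define $m_k$ by $(\ref{eq:m})$ with $q$ replaced by $q+\beta k$. Suppose that $p(1)\ge0$ and $m_1>0$, and that for some real $\sigma\le0$ we have
\[
p(\sigma)\le0,\qquad \sigma(q+\beta\sigma)\le0 .
\]
Then $a_N>0$ for all $N$.
\end{lem}

\begin{proof}
Assume that $a_1,\dots,a_{N-1}>0$, and let $\nu$ be the $N$th quadrature. With $\vartheta=x\,d/dx$, put
\[
T(f)=\int\big(f-x^{-1}p(\vartheta)f\big)\,d\nu-\iint(qf+\beta\vartheta f)[x,y]\,\nu(dx)\,\nu(dy).
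\]
For $k\ge1$ we have $T(x^k)=\nu_k-p(k)\nu_{k-1}-(q+\beta k)\sum_{i+j=k-1}\nu_i\nu_j$. Since $\nu_k=m_k$ for $k<N$, it follows that
\begin{equation}
T(x^k)=0\quad(1\le k<N),\qquad T(x^N)=\nu_N-m_N .
\label{eq:Tpow}
\end{equation}
Now let $f$ have double zeros at $x_1,\dots,x_n$; if $N$ is odd, let it also be a polynomial vanishing at $0$. Then $qf+\beta\vartheta f$ vanishes at every atom, so only the diagonal contributes to the double integral, and
\begin{equation}
-T(f)=w_0f'(0)\big(p(1)+(q+\beta)w_0\big)+\sum_{i=1}^nw_i(\alpha_0+\beta w_i)\,x_if''(x_i).
\label{eq:Tf}
\end{equation}
The first term is absent when $N$ is even.

If $N=2n+1$, take $f=x\prod_i(x-x_i)^2$. By (\ref{eq:Tpow}) the left-hand side of (\ref{eq:Tf}) is $m_N-\nu_N$. The right-hand side is positive, because
\[
p(1)+(q+\beta)w_0=(1-w_0)p(1)+w_0m_1>0 .
\]

If $N=2n$, choose a nonzero combination $f$ of the $2n+1$ functions $x^\sigma,x,x^2,\dots,x^{2n}$ such that $f(x_i)=f'(x_i)=0$ for each $i$. Descartes' rule of signs holds for real exponents \cite[Part V]{PS}. It shows that $f$ has no further positive zeros, and that its coefficients are nonzero and alternate in sign. Normalise the coefficient of $x^{2n}$ to be $1$. Then $f\ge0$ on $(0,\infty)$, and the coefficient $c$ of $x^\sigma$ is positive. By (\ref{eq:Tpow}) and (\ref{eq:Tf}),
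\[
m_N-\nu_N=c\,T(x^\sigma)-T(f)\ \ge\ c\,T(x^\sigma).
\]
Writing $g(x)=x^\sigma$, we have
\[
T(g)=\int x^\sigma d\nu-p(\sigma)\int x^{\sigma-1}d\nu-(q+\beta\sigma)\iint g[x,y]\,\nu(dx)\,\nu(dy).
\]
This is positive, as $g[x,y]$ has the sign of $\sigma$. In both cases (\ref{eq:aN}) gives $a_N>0$.
\end{proof}

\subsection{Symmetry}

We return to $\beta=0$. The Kummer symmetry of \cite{MK10} was derived from a transformation of $U$, but it persists for every $p$. Suppose that $p(1)<0<u_2$. Then $q>0$, and $A=-p(1)/q$ lies in $(0,1)$. Define $m_k^*$ by
\begin{equation}
m_k=A\cdot0^k+(1-A)\,m^*_k,\qquad 0^0=1 .
\label{eq:kummer}
\end{equation}
For $k\ge2$ the sum in (\ref{eq:m}) equals $2A(1-A)m^*_{k-1}+(1-A)^2\sum m_i^*m_j^*$. Hence $(m^*_k)$ obeys (\ref{eq:m}) with
\[
p^*=p-2p(1),\qquad q^*=q+p(1)>0 .
\]
This also holds for $k=1$, where both sides equal $q$. When $p(1)\ge0$ we put $A=0$, $p^*=p$ and $q^*=q$. In either case
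\begin{equation}
p^*=p+2qA,\qquad p^*(1)=|p(1)| .
\label{eq:pstar}
\end{equation}
Thus for $\alpha_0>0$, condition (\ref{eq:crit}) says precisely that $p^*$ has real zeros.

\subsection{The differential equation}

Throughout this subsection and the next, we suppose that $\alpha_0>0$, $\alpha_1\ge0$ and $u_2>0$, and that (\ref{eq:mom}) holds for some $M$. The sign of $q$ is unrestricted. Put
\[
\phi(z)=\int\frac{M(dx)}{z+x} .
\]
We shall twice use the following estimate. If $d\ge1$ and $|y_k|\le Kk^d|y_{k-1}|+K\sum_{i+j=k-1}|y_iy_j|$ for all $k\ge1$, then
\begin{equation}
|y_k|\le|y_0|\,C^k(k!)^d,\qquad C=K(1+|y_0|).
\label{eq:growth}
\end{equation}
This follows by induction, since $i!\,j!\le(k-1)!$ in each of the $k$ terms of the sum.

\begin{lem}\label{lem:ode}
In the cut plane, $\phi$ satisfies
\begin{equation}
\alpha_0z^2\phi''+(\alpha_0-\alpha_1)z\phi'+(z+\alpha_1+\alpha_2)\phi+\alpha_3z\phi^2=1 .
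\label{eq:ode}
\end{equation}
It is the only solution that is $O(1/z)$ as $z\to+\infty$. In particular, $M$ is unique.
\end{lem}

\begin{proof}
Consider the linear functional
\[
T_M(f)=\int\big(f-\alpha_0xf''-(\alpha_0+\alpha_1)f'-p(0)f[0,x]\big)\,dM-q\iint f[x,y]\,M(dx)M(dy)-f(0).
\]
By (\ref{eq:m}) it annihilates every polynomial. By (\ref{eq:growth}) with $d=2$, the integral $\int\cosh(\varepsilon\sqrt x)\,dM$ is finite for some $\varepsilon>0$. The function $f_\omega(x)=\cos(\omega\sqrt x)$ satisfies
\[
f_\omega'(x)=-\frac{\omega^2}2\int_0^1\cos(s\omega\sqrt x)\,ds,\qquad
xf_\omega''=-\frac12f_\omega'-\frac{\omega^2}4f_\omega .
\]
So all the integrands in $T_M(f_\omega)$ are bounded by a constant times $(1+|\omega|^2)e^{|\Imag\omega|(\sqrt x+\sqrt y)}$, and $T_M(f_\omega)$ is analytic in the strip $|\Imag\omega|<\varepsilon$. For $|\omega|<\varepsilon$ we may expand in powers of $x$, each series being dominated by the corresponding one for $f_{\I|\omega|}$. This gives $T_M(f_\omega)=0$ near $\omega=0$, and hence for all real $\omega$.

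Multiply by $z^{-1/2}e^{-\omega\sqrt z}$, where $z>0$, and integrate over $\omega>0$. The result is $T_M(f)=0$ for $f(x)=1/(z+x)$. For this function,
\[
f[x,y]=-f(x)f(y),\qquad\int f'\,dM=\phi',\qquad\int xf''\,dM=-2\phi'-z\phi'' .
\]
Substitution gives (\ref{eq:ode}) for $z>0$, and analytic continuation gives it in the cut plane.

Let $w$ be the difference of two solutions that are $O(1/z)$. It satisfies the linear equation $\alpha_0z^2w''+(\alpha_0-\alpha_1)zw'+(z+O(1))w=0$. Putting $z=\alpha_0t^2/4$ and $w=t^{\alpha_1/\alpha_0-1/2}v$ turns this into $v''+(1+O(t^{-2}))v=0$. By Gronwall's inequality, $|v|^2+|v'|^2$ has a positive limit unless $v\equiv0$. But $v=O(t^{-3/2})$, so $v''\to0$ and therefore $v'\to0$. Hence $w\equiv0$.
\end{proof}

For $\alpha_0=0$, equation (\ref{eq:ode}) is the Riccati equation of \cite{MK10}, whose generating function is a constant minus our $\phi$.

\subsection{Behaviour on the cut and at the origin}

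Put $z=e^\tau$ and $h(\tau)=z\phi(z)$. In the strip $|\Imag\tau|<\pi$, equation (\ref{eq:ode}) becomes
\begin{equation}
\alpha_0h''-p'(1)h'+p(1)h+qh^2+e^\tau h=e^\tau .
\label{eq:h}
\end{equation}
By dominated convergence, $h\to M(\{0\})$ as $\Real\tau\to-\infty$, uniformly in every narrower strip.

\begin{lem}\label{lem:atom}
We have $M(\{0\})=A$.
\end{lem}

\begin{proof}
Write $A'=M(\{0\})$. As $\tau\to-\infty$ we have $h\to A'$, and $h',h''\to0$ by Cauchy's estimates. So (\ref{eq:h}) gives $A'(p(1)+qA')=0$. If $p(1)\ge0$ and $A'>0$, then $p(1)+qA'=(1-A')p(1)+A'u_2>0$, which is impossible.

It remains to exclude $A'=0$ when $p(1)<0$. For $z>0$ the function $\ell=-z\phi'/\phi$ takes values in $[0,1]$, and on that interval $p\le p(1)$. Dividing (\ref{eq:ode}) by $\phi$ gives
\[
-\alpha_0\frac{d\ell}{d\tau}=-p(\ell)+\frac1\phi-z-qh\ \ge\ -p(1)-z-qh .
\]
If $A'=0$, the last expression tends to $-p(1)>0$ as $\tau\to-\infty$. Then $\ell$ is unbounded, a contradiction.
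\end{proof}

\begin{lem}\label{lem:cut}
The function $\phi$ continues analytically across the negative real axis from either side. On $(0,\infty)$ the measure $M$ has the density $\mu(x)=-\pi^{-1}\Imag\phi(xe^{\pi\I})$, which is strictly positive. The zeros of $p^*$ are real.
\end{lem}

\begin{proof}
Let $\eta=\pi-\Imag\tau\in(0,\pi/2]$. The estimates that follow are uniform for $\Real\tau$ bounded above. Since $|z+x|\ge\max(|z|,x)\sin\eta$, the formulae
\[
h=\int\frac{z}{z+x}\,dM,\qquad h'=\int\frac{zx}{(z+x)^2}\,dM
\]
give $h=O(\eta^{-1})$ and $h'=O(\eta^{-2})$. We now alternately use (\ref{eq:h}) and integrate vertically from $\Imag\tau=\pi/2$:
\[
\begin{array}{lll}
h''=O(\eta^{-2}),& h'=O(\eta^{-1}),& h=O(\eta^{-1/2});\\[2pt]
h''=O(\eta^{-1}),& h'=O(\eta^{-1/2}),& h=O(1);\\[2pt]
h''=O(\eta^{-1/2}),& h'=O(1).&
\end{array}
\]
As $h$ and $h'$ are bounded, the local existence theorem for (\ref{eq:h}) continues $h$ across the line $\Imag\tau=\pi$. The line $\Imag\tau=-\pi$ is treated by conjugation. The formula for $\mu$ is then Stieltjes inversion. The bound on $h'$ and Lemma \ref{lem:atom} also show that $h(s+\pi\I)\to A$ as $s\to-\infty$.

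Let $g(s)=\Imag h(s+\pi\I)=\pi e^s\mu(e^s)\ge0$. The imaginary part of (\ref{eq:h}) is linear in $g$:
\begin{equation}
\alpha_0g''-p'(1)g'+\big(p(1)+2q\,\Real h(s+\pi\I)-e^s\big)g=0 .
\label{eq:g}
\end{equation}
Any zero of $g$ would be a double zero, and would force $g\equiv0$. That is excluded by $u_2>0$, so $g>0$.

By (\ref{eq:pstar}), the coefficient of $g$ in (\ref{eq:g}) tends to $|p(1)|$ as $s\to-\infty$. Thus $v=ge^{-p'(1)s/(2\alpha_0)}$ satisfies
\[
v''+\Big(\frac{4\alpha_0|p(1)|-p'(1)^2}{4\alpha_0^2}+o(1)\Big)v=0 .
\]
If (\ref{eq:crit}) failed, Sturm's comparison theorem would give $v$ infinitely many zeros.
\end{proof}

\subsection{Solution as an integral}

The pieces can now be assembled.

\begin{thm}\label{thm:crit}
Let $\alpha_0,\alpha_1\ge0$, not both zero, and suppose that $\alpha_3\ge0$ or $\alpha_1+\alpha_2\le0$. Then $S(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$ is a moment sequence if and only if either $u_2=0$, or $u_2>0$ and $(\ref{eq:crit})$ holds.
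\end{thm}

\begin{proof}
A moment sequence has $u_2\ge0$. If $u_2=0$ then $u_n=0$ for all $n\ge2$, and $M$ is a unit mass at the origin. So let $u_2>0$. Condition (\ref{eq:crit}) is automatic when $\alpha_0=0$, and necessary by Lemma \ref{lem:cut} when $\alpha_0>0$.

Conversely, assume (\ref{eq:crit}). If $q<0$, then $p(0)=\alpha_1+\alpha_2\le0$ and $p(1)=u_2-q>0$, so Lemma \ref{lem:pos} applies with $\sigma=0$. If $q\ge0$, then $p^*(\sigma)\le0$ for some $\sigma\le0$. Indeed, for $\alpha_0=0$ the polynomial $p^*$ is linear and increasing, while for $\alpha_0>0$ its zeros are real and have sum $-\alpha_1/\alpha_0\le0$. So Lemma \ref{lem:pos} applies to $(m_k^*)$, and (\ref{eq:kummer}) gives the result.
\end{proof}

\begin{thm}\label{thm:sol}
Under the hypotheses of Theorem \ref{thm:crit}, let $\alpha_0>0$ and $u_2>0$, and let $(\ref{eq:crit})$ hold. Then $(\ref{eq:ode})$ has exactly one solution $\phi$ that is $O(1/z)$ as $z\to+\infty$. It has no singularities in $|\arg z|\le\pi$, $z\ne0$, and
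\[
u_n=A\cdot0^{n-1}+\int_0^\infty x^{n-1}\mu(x)\,dx,\qquad
\mu(x)=-\frac1\pi\,\Imag\phi(xe^{\pi\I})>0 .
\]
Here $A=-p(1)/\alpha_3$ if $p(1)<0$, and $A=0$ otherwise. The continued fraction $(\ref{eq:cf})$ has positive coefficients and converges to $\phi$ locally uniformly in the cut plane.
\end{thm}

\begin{proof}
Theorem \ref{thm:crit} provides $M$. The rest follows from Lemmas \ref{lem:ode}--\ref{lem:cut} and the facts recalled in \S\ref{sec:cf}.
\end{proof}

In the terminology of \cite{MK10}, the sequence is regular when $p(1)\ge0$ and quasiregular otherwise.

\section{Special cases}\label{sec:special}

\subsection{Painlev\'e case $S(50,0,-2,1)$}

Here $p(k)=50k^2-2$, condition (\ref{eq:crit}) reads $10000\ge9600$, and $A=0$. The tritronqu\'ee solution of $y''+6y^2=\zeta$ is the unique solution with $y=\sqrt{\zeta/6}\,\big(1+o(\zeta^{-5/8})\big)$ as $\zeta\to+\infty$ \cite{JK,AT}. Put
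\[
y(\zeta)=\sqrt{\zeta/6}\,\big(1+2\phi(z)\big),\qquad z=16\sqrt6\,\zeta^{5/2}.
\]
The Painlev\'e equation becomes $50z^2\phi''+50z\phi'+(z-2)\phi+z\phi^2=1$, which is (\ref{eq:ode}). The solution $\phi=O(1/z)$ of Theorem \ref{thm:sol} therefore corresponds to the tritronqu\'ee solution, and we obtain:

\begin{thm}\label{thm:PI}
Formula $(\ref{eq:PI})$ holds for all $n\ge1$, and $\Imag\big(y(\zeta)/\sqrt\zeta\big)<0$ on the ray $\arg\zeta=2\pi/5$. For $|\arg\zeta|<2\pi/5$ and $z=16\sqrt6\,\zeta^{5/2}$,
\[
\frac{y(\zeta)}{\sqrt{\zeta/6}}=1+\cfrac{2}{z+\cfrac{49}{1+\cfrac{151}{z+\cfrac{50049/151}{1+\cdots}}}}\ ,
\]
where all the coefficients are positive and the convergence is locally uniform. For $\zeta>0$ the convergents are alternately upper and lower bounds. \hfill$\Box$
\end{thm}

Thus the Pad\'e approximants of the divergent series itself recover $y$ throughout this sector, however close $\zeta$ is to the origin. For example, for every $\zeta>0$,
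\[
1+\frac2{z+49}<\frac{y(\zeta)}{\sqrt{\zeta/6}}<1+\frac{2(z+151)}{z(z+200)} .
\]
That $y$ has no poles in the sector is not new: Costin, Huang and Tanveer \cite{CHT} proved this for a sector twice as wide. Their result is not used here.

The constants $t_g$ that govern the asymptotic number of rooted maps of genus $g\ge1$ are $t_g=8u_g\big/\big(192^g\,\Gamma(\frac{5g-1}2)\big)$ \cite{GLM}. So $\Gamma(\frac{5g-1}2)\,t_g$ is a moment sequence too.

\subsection{Square class $S(1,0,\alpha,1)$}

For $u_n=\big((n-1)^2+\alpha\big)u_{n-1}+\sum u_ju_{n-j}$, condition (\ref{eq:crit}) is $|1+\alpha|\le1$. We have a moment sequence exactly when $-2\le\alpha\le0$, with an atom of mass $-1-\alpha$ at the origin when $\alpha<-1$. For instance,
\[
S(1,0,0,1)=(1,2,12,136,2496,\ldots)
\]
is a moment sequence, whereas
\[
S(1,0,1,1)=(1,3,21,261,5085,\ldots)
\]
is not. This contrasts with the linear case, in which positive parameters always give a moment sequence.

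\subsection{Chord diagrams and Molinari's sequence}

Take $p=0$, $q=0$, $\beta=1$ and $\sigma=0$ in Lemma \ref{lem:pos}. The sequence is $1,1,4,27,248,\ldots$, which counts connected chord diagrams. Its moment property is equivalent to the free infinite divisibility of the normal law, which is the theorem of \cite{BBLS}. Lemma \ref{lem:pos} gives a short algebraic proof.

This has a consequence for the Feynman diagram sequence $1,3,20,189,\ldots$ of Molinari \cite{Molinari}, for which an integral representation was sought in \cite{MK10}. Its generating function satisfies
\[
G(1-tG)^2=1+tG+2t^2G' .
\]
The substitution $W=1/(1-tG)$ gives $W=1+tW^2+2t^2WW'$, which is the chord diagram recurrence. If $W$ has continued fraction coefficients $a_1=1,a_2,a_3,\ldots$, then $G$ has coefficients $a_2,a_3,\ldots$. These are positive, so Molinari's sequence is a moment sequence.

\section{Coefficients of higher degree}\label{sec:higher}

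We now let $p$ in (\ref{eq:m}) be a real polynomial of degree $d$ with positive leading coefficient. For $d\ge3$, third derivatives enter (\ref{eq:Tf}), and they have no definite sign.

\subsection{Weak convolution term}

Suppose that $d\ge2$ and $p(k)=\gamma\prod_{i=1}^d(k+r_i)$, where $\gamma$ and the $r_i$ are positive. Then
\[
\frac1{p(k)}=\int_0^1x^{k-1}b(x)\,dx,
\]
where $\gamma\,b(e^{-t})$ is the convolution of the functions $e^{-r_it}$ on $t>0$. The function $b$ is positive on $(0,1)$, vanishes at $1$, and is a linear combination of terms $x^{r_i}(\ln x)^j$. Extended by zero, it is H\"older continuous on $\R$. So its Hilbert transform
\[
\tilde b(x)=\mathrm{p.v.}\!\int\frac{b(y)}{x-y}\,dy
\]
is bounded. Let $\kappa=\sup|\tilde b|$.

\begin{thm}\label{thm:weak}
For such a polynomial $p$, the solution of $(\ref{eq:m})$ is a moment sequence whenever $2\kappa|q|<1$.
\end{thm}

\begin{proof}
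Put $v_0=1$, and for $k\ge1$ put
\[
v_k=p(k)m_{k-1}=m_k-q\sum_{i+j=k-1}m_im_j .
\]
We show that the continued fraction coefficients of $(v_k)$ are positive. The first is $p(1)$. Let $N\ge2$, suppose that the first $N-1$ are positive, and let $\nu$ be the $N$th quadrature of $(v_k)$. Define
\[
\rho(x)=\sum_{i=1}^nw_i\,b(x/x_i),\qquad \psi=\rho\,(1-2q\tilde\rho).
\]
Since $\tilde\rho(x)=\sum w_i\tilde b(x/x_i)$, we have $|\tilde\rho|\le\kappa$. So $\psi$ is positive on $(0,x_n)$ and zero elsewhere.

For $k\ge1$ we have $\rho_{k-1}=\nu_k/p(k)$. Hence $\rho_k=m_k$ for $k\le N-2$, while $\rho_{N-1}=m_{N-1}+(\nu_N-v_N)/p(N)$. Symmetrising the principal value gives
\[
2\int x^k\rho\,\tilde\rho\,dx=\iint\frac{x^k-y^k}{x-y}\,\rho(x)\rho(y)\,dx\,dy=\sum_{i+j=k-1}\rho_i\rho_j .
\]
Therefore
\[
\psi_k=\nu_k\quad(0\le k\le N-2),\qquad \psi_{N-1}=\nu_{N-1}+\frac{\nu_N-v_N}{p(N)} .
\]
The polynomial $f=x^{N-2n}(x_n-x)\prod_{i<n}(x-x_i)^2$ has leading term $-x^{N-1}$. It vanishes at the atoms of $\nu$ and is nonnegative on $[0,x_n]$. Thus
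\[
0<\int f\psi\,dx-\int f\,d\nu=\frac{v_N-\nu_N}{p(N)},
\]
and (\ref{eq:aN}) completes the induction.

So $(v_k)$ has a representing measure $V$. The numbers $m_k=v_{k+1}/p(k+1)$ are then the moments of the density $\int_{(0,\infty)}b(x/y)\,V(dy)$.
\end{proof}

\subsection{Strong convolution term}

\begin{thm}\label{thm:strong}
Let $p$ have degree $d\ge4$ and positive leading coefficient. For all sufficiently large $q$, the solution of $(\ref{eq:m})$ is not the sequence of moments of any positive measure on $\R$.
\end{thm}

\begin{proof}
We take a scaling limit of the sequence, and show that the limit violates the ridge inequality for Laplace transforms of positive measures. This use of the inequality goes back to Marcinkiewicz; see \cite{Lukacs}.

\emph{Expansion.} Multiplying $p$ and $q$ by $c>0$ multiplies $m_k$ by $c^k$. So we may replace $(p,q)$ by $(\varepsilon p,1)$, with $p$ monic, and let $\varepsilon\downarrow0$. With $\vartheta=t\,d/dt$, the formal series $U=\sum u_nt^n$ satisfies $U=t+\varepsilon t\,p(\vartheta)U+U^2$. Write $U=\sum_j\varepsilon^jU_j$, where $U_j=\sum_{n>j}u_{n,j}t^n$, and put $\xi=1-4t$. Then $U_0=\frac12(1-\sqrt\xi)$, and
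\begin{equation}
U_j=\xi^{-1/2}\Big(t\,p(\vartheta)U_{j-1}+\sum_{i=1}^{j-1}U_iU_{j-i}\Big),\qquad j\ge1 .
\label{eq:Uj}
\end{equation}
Put $D=d+\frac12$ and $e_j=jD-\frac12$, and let $(a)_d$ denote the rising factorial. We have $\vartheta\xi^{-a}=a(\xi^{-a-1}-\xi^{-a})$. By induction, $U_j$ is a Laurent polynomial in $\sqrt\xi$ with leading singular term $c_j\xi^{-e_j}$, where
\[
c_0=-\tfrac12,\qquad c_j=\tfrac14(e_{j-1})_d\,c_{j-1}+\sum_{i=1}^{j-1}c_ic_{j-i}.
\]
As $(-\frac12)_d<0$, we have $c_j>0$ for all $j\ge1$. The coefficient of $t^n$ in $\xi^{-a}$ is $4^n(a)_n/n!$, so for fixed $j$,
\begin{equation}
u_{n,j}\sim\frac{c_j}{\Gamma(e_j)}\,4^nn^{e_j-1},\qquad n\to\infty .
\label{eq:unj}
\end{equation}
The constant $c_j/\Gamma(e_j)$ is positive for every $j$, including $j=0$.

\emph{A uniform bound.} Write $F\ll G$ if each coefficient of $F$ is bounded in modulus by that of $G$. Choose $K$ with $|p(k)|\le K(k+1)^d$ for $k\ge0$. If $a\ge1$ and $F\ll\xi^{-a}$, then
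\[
t\,p(\vartheta)F\ll K(a)_d\,\xi^{-a-d},
\]
because $(a)_{k+d+1}/(k+1)!\ge(k+1)^d(a)_k/k!$. By (\ref{eq:unj}) we have $U_1\ll B_1\xi^{-e_1}$ for some $B_1$. Then (\ref{eq:Uj}) gives $U_j\ll B_j\xi^{-e_j}$ for $j\ge2$, with
\[
B_j=K(e_{j-1})_d\,B_{j-1}+\sum_{i=1}^{j-1}B_iB_{j-i} .
\]
Applying (\ref{eq:growth}) to $y_k=B_{k+1}$ shows that $B_j\le C_1^j(j!)^d$. For $1\le j<n$,
\[
\frac{(e_j)_n}{n!}\le\frac{(e_j+n)^{e_j-1}}{\Gamma(e_j)}\le\frac{((D+1)n)^{e_j-1}}{\Gamma(e_j)} .
\]
Also $\Gamma(e_j)\ge C_2^{-j}(j!)^D$, by Stirling's formula. Altogether,
\begin{equation}
|u_{n,j}|\le4^nn^{e_j-1}\,C_3^j/\sqrt{j!},\qquad j\ge1,
\label{eq:dom}
\end{equation}
with $C_3$ independent of $n$ and $j$.

\emph{The limit.} Put $\varepsilon=\lambda^{-D}$, and let $\lambda\to\infty$ with $n/\lambda\to s>0$. By (\ref{eq:unj}), (\ref{eq:dom}) and dominated convergence,
\[
\lambda^{3/2}4^{-n}u_n\ \longrightarrow\ \Phi(s)=\sum_{j=0}^\infty\frac{c_j}{\Gamma(e_j)}\,s^{e_j-1}=s^{-3/2}E(s^D).
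\]
Here $E$ is entire and has positive Taylor coefficients. In particular $\Phi(s)\to\infty$ as $s\to\infty$.

Suppose that the theorem is false. Then the matrix $(u_{n+n'+1})_{n,n'\ge0}$ is positive semidefinite along a sequence $\lambda\to\infty$. Given $s_1,\dots,s_r>0$, select the rows and columns $\lfloor\lambda s_i\rfloor$, rescale, and pass to the limit. This shows that $(\Phi(s_i+s_j))$ is positive semidefinite. By the theorem of Bernstein and Widder \cite[Ch.~VI, \S21]{Widder}, a continuous function on $(0,\infty)$ with this property has the form $\int_\R e^{sy}\,V(dy)$, with $V$ a positive measure. Analytic continuation then gives
\[
|\Phi(s)|\le\Phi(\Real s),\qquad\Real s>0 .
\]
Now let $\theta=2\pi/D=4\pi/(2d+1)$, which is less than $\pi/2$ because $d\ge4$. Rotating $s$ through the angle $\theta$ leaves $s^D$ unchanged. So for all $s>0$,
\[
\Phi(s)=|\Phi(se^{\I\theta})|\le\Phi(s\cos\theta).
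\]
By iteration, $\Phi$ is bounded on $[1,\infty)$ by its maximum on $[\cos\theta,1]$. This contradicts $\Phi(s)\to\infty$.
\end{proof}

\section{Conclusions and Discussion}

The moment representation of \cite{MK10} extends to quadratic coefficients, subject to the single inequality (\ref{eq:crit}), and its existence does not depend on solving the differential equation. Some questions remain.

\subsubsection*{The cubic case}

For coefficients with real negative zeros, the moment property holds for every $q\ge0$ when $d\le2$, and fails for large $q$ when $d\ge4$. For $d=3$ we have proved it only for small $|q|$. The argument of Theorem \ref{thm:strong} does not apply, since the angle $\theta=4\pi/7$ takes us out of the right half-plane.

\subsubsection*{Other signs}

Neither sign condition in Theorem \ref{thm:crit} can simply be dropped. The sequences
\[
S(1,-6,11,1)=(1,1,-1,\ldots),\qquad S(1,6,3,-10)=(1,6,30,\ldots)
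\]
both satisfy (\ref{eq:crit}), but neither is a moment sequence, since both have $u_1u_3<u_2^2$. For $\alpha_1<0$, Lemma \ref{lem:pos} still gives a sufficient condition. For $\alpha_0>0$, $\alpha_1\ge0$ and $\alpha_3<0<\alpha_1+\alpha_2$, condition (\ref{eq:crit}) is necessary when $u_2>0$ by Lemma \ref{lem:cut}, and it is sufficient for small $|\alpha_3|$ by Theorem \ref{thm:weak}. We do not know the exact boundary in either region.

\end{document}
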